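\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Dh}{\mathbf{D}^{\mathrm b}_{\mathrm{hol}}}
\newcommand{\Lo}{\otimes^{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

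\title{On Equivalences between Categories\\ of Holonomic $\SD$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two smooth affine complex varieties of dimension at least two have equivalent categories of holonomic $\SD$-modules if and only if their rings of differential operators are Morita equivalent. The equivalence is not assumed to be linear or to respect any operation. It factors uniquely into the transform by an invertible bimodule and an autoequivalence which fixes the points and rescales the exponentials. On $\CC^N$ we deduce that the ranks and the exponential factors of Fourier transforms are determined by the category and by the transforms of delta functions and exponentials.
\end{abstract}

\section{Introduction}

The Fourier transform is an equivalence between the categories of algebraic holonomic $\SD$-modules on $\CC^N$ and on its dual which comes from no map of the underlying spaces. For $N=1$ its effect on singularities is known from the work of Malgrange \cite{Mal91}, Bloch--Esnault \cite{BE04} and others. For $N\geq2$, after Brylinski's treatment \cite{Bry86} of the monodromic case, Ito and Takeuchi \cite{IT20} computed the rank and the exponential factors of the Fourier transform of a regular holonomic module from its characteristic cycle. Their formula shows how thoroughly an equivalence can mix geometric invariants: points become exponential factors, and multiplicities become ranks. One would therefore like to know which other transforms of this kind exist, and how much of a variety survives in its bare category of holonomic modules. For categories of all modules the answer is classical.

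\begin{theorem}[Morita \cite{Mor58}]\label{th-Mor}
Every equivalence between the categories of left modules over two rings $A$ and $B$ is given by the tensor product with an invertible $B$-$A$-bimodule.
\end{theorem}

The bimodule is the image of the free module $A$, so this argument says nothing about holonomic modules, which have finite length. Indeed, the category of $\SO$-modules of finite length on a smooth complex variety depends only on the dimension. Moreover, the irregular Riemann--Hilbert correspondence \cite{DK16} produces transcendental autoequivalences of holonomic categories (see Remark \ref{rem-resc}).

In this paper we show that a Morita theorem nevertheless holds in dimension at least two. Let $X$ be a smooth connected affine variety over $\CC$. Denote by $\SD(X)$ its ring of differential operators and by $\Hol(X)$ the category of holonomic left $\SD(X)$-modules. Let $\delta_x$ be the simple module supported at $x\in X$, and set $\SE^f=\SO(X)e^f$. We call an autoequivalence $\Theta$ of $\Hol(X)$ a \emph{rescaling of ratio} $c\in\CC^*$ if
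\[
\Theta\delta_x\simeq\delta_x,\qquad \Theta\SE^f\simeq\SE^{cf}
\qquad(x\in X,\ f\in\SO(X)).
\]

\begin{theorem}\label{th-A}
Let $X$ and $Y$ be smooth connected affine complex varieties with $\dim X\geq2$, and let $\Phi:\Hol(X)\to\Hol(Y)$ be any equivalence of categories. Then there exist an invertible $\SD(Y)$-$\SD(X)$-bimodule $\SB$ and a rescaling $\Theta$ of $\Hol(X)$, both unique up to isomorphism, such that
\[
\Phi\simeq\SB\otimes_{\SD(X)}\Theta(\,\cdot\,).
\]
In particular, $\Hol(X)$ and $\Hol(Y)$ are equivalent if and only if the rings $\SD(X)$ and $\SD(Y)$ are Morita equivalent.
\end{theorem}

Here the left and right actions of $\CC$ on $\SB$ may differ by a field automorphism. The Fourier transform shows that $\SB$ need not come from an isomorphism of varieties. When there are enough invertible functions, it does.

\begin{corollary}\label{cor-B}
Let $X$ and $Y$ be as above, and assume that $Y$ is a closed subvariety of an algebraic torus. Then $\Hol(X)$ and $\Hol(Y)$ are equivalent if and only if $X$ and $Y$ are isomorphic as schemes.
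\end{corollary}

We do not classify the rescalings of ratio $1$, which may change monodromy. On $\CC^N$ we prove that they do not change ranks or exponential factors.

\begin{theorem}\label{th-C}
Let $N\geq2$, let $\Theta$ be a rescaling of ratio $1$ of $\Hol(\CC^N)$, and let $M\in\Hol(\CC^N)$. Then for every affine line $\ell$ and every $j$, the modules $H^j(M|_\ell)$ and $H^j((\Theta M)|_\ell)$ have the same generic rank. They also have the same exponential factors, with multiplicities, at every point of $\ell\cup\{\infty\}$. The same holds for the Fourier transforms $M^\wedge$ and $(\Theta M)^\wedge$.
\end{theorem}

Theorem \ref{th-A} is a counterpart of Gabriel's reconstruction theorem \cite{Gab62} and of Orlov's theorem on the existence of kernels \cite{Orl97}. We know of no earlier result of this kind for holonomic modules. For $X=Y=\CC^N$ it leads to the invertible bimodules over the Weyl algebra. Their relation with polynomial symplectomorphisms is the subject of Belov-Kanel--Kontsevich \cite{BK05} and Dodd \cite{Dod15}; we do not use those results.

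The proof has three steps. First we characterize the modules $\delta_x$ by countably many numerical conditions. It follows that the automorphisms of $\CC$ over a suitable countable field permute the modules $\Phi\delta_x$, and this forces $\Phi\delta_x$ to depend algebraically on generic $x$. Next we show that the resulting family identifies the skew fields of $\SD(X)$ and $\SD(Y)$. Finally we extend this birational kernel over the whole of $X$, by computing its Fourier transforms after Gaussian twists.

The use of orthogonal point objects follows Bondal--Orlov \cite{BO01}. Recovering a field from pencils of hypersurfaces is a theme of Bogomolov--Tschinkel \cite{BT08} and Koll\'ar--Lieblich--Olsson--Sawin \cite{KLOS23}. Proposition \ref{prop-alg} is modelled on Poizat's theorem on fields interpretable in algebraically closed fields \cite{Poi01}.

\section{Preliminary Notions and Results}

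We collect here the standard facts that we need. References are \cite{HTT08} and \cite[Chapters 8 and 15]{MR01}. Throughout, $X$ and $Y$ are smooth, connected and affine, $N=\dim X$, $A=\SD(X)$ and $B=\SD(Y)$.

\subsection{Holonomic Modules and Bimodules}

The ring $A$ is a simple Noetherian domain of global dimension $N$. Its skew field of fractions $Q$ is also that of $\SD(U)$ for every non-empty affine open $U\subset X$. Any two non-zero right (or left) $A$-submodules of $Q$ intersect non-trivially. Since $A$ is simple, it follows that
\begin{equation}\label{eq-sub}
\text{every non-zero $A$-subbimodule of $Q$ contains $A$.}
\end{equation}
A finitely generated module $M$ is holonomic if and only if $\dim V^jM_0=O(j^N)$ for all finite-dimensional subspaces $V\subset A$ and $M_0\subset M$. An equivalent condition is $\Ext^i_A(M,A)=0$ for $i\neq N$, so Morita equivalences preserve holonomicity. With $M^*=\Ext^N_A(M,A)$ we then have
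\begin{equation}\label{eq-dual}
\RHom_A(M,M')\simeq M^*\Lo_AM'[-N].
\end{equation}

Unless otherwise stated, $\CC$ acts centrally on bimodules. A $B$-$A$-bimodule is then a $\SD$-module on $Y\times X$, and we call it holonomic if this $\SD$-module is. Derived tensor products of holonomic bimodules and modules have holonomic cohomology, because they are composites of inverse and direct images.

By Beilinson's theorem \cite{Bei87}, the bounded derived category of $\Hol(X)$ is the category $\Dh(X)$ of complexes with holonomic cohomology. Hence an equivalence $\Phi:\Hol(X)\to\Hol(Y)$, which is automatically additive and exact, extends to $\Dh$. A simple holonomic module $S$ has endomorphism ring $\CC$. So $\Phi$ preserves the numbers $\dim\Ext^i(S,M)$, even if it is not $\CC$-linear. In particular $\dim Y=N$, since $\Ext^N_A(\delta_x,\SO)\neq0$.

\subsection{Fibers}

Restrictions $P|_Z$ are always derived. The fiber of $P\in\Dh(X)$ at $x$ is
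\[
P(x)=\CC_x\Lo_{\SO(X)}P\simeq\RHom_A(\delta_x,P)[N].
\]
Its graded dimension is a constructible function of $x$. The set
\[
|P|=\{x\in X\mid P(x)\neq0\}
\]
is dense in the support of $P$. If $Z\subset X$ is smooth, affine and locally closed, the direct image $\delta_Z$ of $\SO_Z$ is a holonomic module with $|\delta_Z|=Z$. By a connection we mean an $\SO$-coherent $\SD$-module.

\begin{lemma}\label{lem-fib}
Assume that $P\in\Dh(X)$ lies in degrees $\leq0$, and that at every point its fiber has the same graded dimension as that of some $M\in\Hol(X)$. Then $P$ lies in degree $0$. If $M$ is a connection, so is $P$.
\end{lemma}

\begin{proof}
At a general point of an irreducible subvariety of codimension $d$, the fiber of a holonomic module lies in degrees $\geq-d$. It is non-zero in degree $-d$ if the module has a submodule whose support is this subvariety. Applying this to a component of the support of the lowest cohomology module of $P$, we get the first assertion.

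Let $M$ be a connection of rank $r$. The same observation shows that $P$ is $\SO$-torsion free. At the generic point of a divisor, $P$ is thus a torsion free module of rank $r$ over a discrete valuation ring, and its reduction has dimension $r$. Such a module is free, as one sees after completion. So $P$ is a connection outside codimension two. This connection extends to $X$ and the extension contains $P$. Hence $P$ is $\SO$-coherent.
\end{proof}

\subsection{Fields of Definition}

The letter $k$, with or without an index, denotes a countable algebraically closed subfield of $\CC$. A complex point of an irreducible $k$-variety is \emph{$k$-generic} if it lies in no proper closed $k$-subvariety. The group $\Aut(\CC/k)$ is transitive on the $k$-generic points. A complex constructible set which contains no $k$-generic point lies in a proper closed $k$-subvariety. ``Very general'' means outside countably many proper closed subvarieties.

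If $Y$ is defined over $k$, then $\Aut(\CC/k)$ acts on $\Hol(Y)$ by conjugation, and only countably many isomorphism classes are defined over $k$. For a countable field $F\subset\CC$, a subspace of $V\otimes_F\CC$ which is stable under $\Aut(\CC/F)$ is defined over $F$.

\section{Some Auxiliary Results on Exponential Modules}

From now on $N\geq2$. We fix a closed embedding $i:X\hookrightarrow\CC^m_z$ such that $z_1:X\to\CC$ is surjective and $z_2=z_1^2$ on $X$. Let $W_m$ be the Weyl algebra. A \emph{quadratic} polynomial is one of degree $\leq2$.

\begin{lemma}\label{lem-gauss}
Let $0\neq M\in\Hol(X)$. For all $g$ in a dense Zariski open set of quadratic polynomials, $\RHom_A(\SE^g,M)$ lies in degree $N$ and has a positive dimension independent of $g$.
\end{lemma}

\begin{proof}
Set $\xi_j=\partial_j-\partial g/\partial z_j$. These operators commute, and $\RHom_A(\SE^g,M)[N]$ is the derived fiber of the $\CC[\xi]$-module $i_*M$ at $\xi=0$. The characteristic variety of $i_*M$ for the Bernstein filtration is a cone of dimension $m$ in $\CC^{2m}$. Since the symplectic group is transitive on non-zero vectors, a general Lagrangian subspace meets this cone only at $0$. So for general $g$ the module $i_*M$ is finite over $\CC[\xi]$. The operators $z_j$ give it a connection. Hence it is locally free, and its rank is the Bernstein multiplicity of $i_*M$.
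\end{proof}

The lemma holds for right modules too, and over any field of characteristic zero. The next one describes the generic fiber of a Fourier transform with parameters in $Y$.

\begin{lemma}\label{lem-four}
Let $\SC$ be a holonomic $B$-$A$-bimodule and $q$ a quadratic form, all data being defined over $k$. Let $w\in\CC^m$ be $k$-generic, and set $g=q+\langle z,w\rangle$ and $F=k(w)$.
\begin{enumerate}
\item[\rm(i)] $\SC\Lo_A\SE^g$ lies in degree $0$. Its $F$-form $\SC^g$ carries operators $\nabla_j$ which lift $\partial/\partial w_j$ and commute with $B_k$.
\item[\rm(ii)] Every $B_F$-submodule of $\SC^g$ stable under the $\nabla_j$ is $\SC_1^g$ for a subbimodule $\SC_1\subset\SC$.
\end{enumerate}
Moreover, if $\SC\neq0$, then $\SC\otimes_A\SE^g\neq0$ for very general quadratic $g$.
\end{lemma}

\begin{proof}
Work over $k$ and set $\xi_j=\partial_j-\partial q/\partial z_j$. The complex in (i) is the fiber at $\xi=w$ of the $B$-$W_m$-bimodule $i_*\SC$. As $w$ is $k$-generic, this is the localization $i_*\SC\otimes_{k[\xi]}k(\xi)$, and up to sign the $z_j$ act on it as the required $\nabla_j$. A submodule as in (ii) is the localization of its preimage in $i_*\SC$. By Kashiwara's equivalence this preimage has the form $i_*\SC_1$. For the last assertion, choose $y\in Y$ at which the fiber of $\SC$ is a non-zero complex of right $A$-modules, and apply Lemma \ref{lem-gauss} to its cohomology.
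\end{proof}

\begin{lemma}\label{lem-point}
A simple module $M\in\Hol(X)$ is isomorphic to some $\delta_x$ if and only if $\sum_j\dim\Ext^j_A(\SE^f,M)=1$ for all $f\in\QQ[z]$.
\end{lemma}

\begin{proof}
The condition clearly holds for $\delta_x$. Suppose that some coordinate $t$ is not constant on the support of $M$. Then $i_*M\otimes_{\CC[t]}\CC(t)$ is a non-zero holonomic module over the Weyl algebra in the other variables, with ground field $\CC(t)$. By Lemma \ref{lem-gauss} there is a quadratic $g$ in those variables, with rational coefficients, such that the direct image $t_*(M\otimes\SE^{-g})$ has a cohomology module $M'$ of positive generic rank. Since $W_1$ is hereditary, a shift of $M'$ is a direct summand of this complex. By Deligne's index formula (see \cite{Mal91}), the de Rham Euler characteristic of $M'\otimes\SE^{-t^d}$ is unbounded as $d\to\infty$. So the condition fails for $f=g+t^d$ with $d$ large.
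\end{proof}

\begin{lemma}\label{lem-res}
Let $U\subset X$ be open and let $\Psi:\Dh(X)\to\Dh(U)$ be a triangulated functor. Let $H$ be a smooth fiber of a non-constant function $f-g$. Let $H'\subset U$ be a smooth locally closed subvariety which meets neither $|\Psi(\SE^f(*H))|$ nor $|\Psi(\SE^g(*H))|$. Then $(\Psi\SE^f)|_{H'}\simeq(\Psi\SE^g)|_{H'}$.
\end{lemma}

\begin{proof}
The quotients $\SE^f(*H)/\SE^f$ and $\SE^g(*H)/\SE^g$ are isomorphic to the same module $R$, the direct image of $\SE^f|_H\simeq\SE^g|_H$. Both sides are isomorphic to $(\Psi R)|_{H'}[-1]$.
\end{proof}

We apply this lemma twice. The first application recovers the field $\CC$.

\begin{proposition}\label{prop-field}
Assume that $X\subset\CC^m$ is defined over $k_0$. Let $\Theta$ be an autoequivalence of $\Hol(X)$ which fixes the isomorphism class of every module defined over $k_0$. Then there is a unique $\rho\in\Aut(\CC/k_0)$ such that $\Theta\delta_x\simeq\delta_{\rho(x)}$ for all $x\in X$.
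\end{proposition}

\begin{proof}
By Lemma \ref{lem-point} we have $\Theta\delta_x\simeq\delta_{\psi(x)}$ for a bijection $\psi$ of $X$. Then $|\Theta M|=\psi(|M|)$ for all $M$. Taking $M=\delta_Z$, we see that $\psi$ preserves every $k_0$-constructible set.

Let $f$ be a general linear form over $k_0$. It is surjective on $X$. For $a\notin k_0$ the fiber $H=f^{-1}(a)$ is smooth, and it is irreducible by Bertini's theorem because $N\geq2$. The closure of $\psi(H)$ is the support of the simple module $\Theta\delta_H$, so it is irreducible. Let $H'\subset\psi(H)$ be a smooth dense open subset of this closure. Lemma \ref{lem-res} with $g=0$ gives $\SE^f|_{H'}\simeq\SO_{H'}$. Hence $f$ is constant on $\psi(H)$. We obtain a map $\psi_f:\CC\to\CC$, equal to the identity on $k_0$, such that $f\circ\psi=\psi_f\circ f$.

For a general pair of linear forms, $(f,g):X\to\CC^2$ is surjective by Noether normalization. Therefore
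\[
\psi_{f+g}(a+b)=\psi_f(a)+\psi_g(b)\qquad(a,b\in\CC).
\]
Setting $a=0$ or $b=0$, we find that $\rho=\psi_f$ is independent of the general form $f$ and is additive. Comparing $f$ with its multiples shows that $\rho$ is $k_0$-linear. As the general forms span all linear forms, $\psi$ is given by $\rho$ in each coordinate. The equation $z_2=z_1^2$ now gives $\rho(a^2)=\rho(a)^2$ for all $a\in\CC$. So $\rho$ is a ring homomorphism, and it is bijective because $\psi$ is.
\end{proof}

The second application recovers the exponentials.

\begin{proposition}\label{prop-exp}
Let $X$ and a dense open $U\subset X$ be defined over $k$. Let $\Psi:\Dh(X)\to\Dh(U)$ be a triangulated functor. Assume that for every $M\in\Hol(X)$ the complex $\Psi M$ lies in degrees $\leq0$, and that $(\Psi M)(x)$ and $M(x)$ have the same graded dimension at all $k$-generic $x$.
\begin{enumerate}
\item[\rm(i)] On a dense $k$-open set depending on $M$, the complex $\Psi M$ is a module. It is a connection there if $M$ is one.
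\item[\rm(ii)] If $\Psi\SO\simeq\SO$ generically, there is $c\in\CC$ such that, for each $f\in\SO(X)$, we have $\Psi\SE^f\simeq\SE^{cf}$ on a dense $k$-open set.
\end{enumerate}
\end{proposition}

\begin{proof}
The set where the graded dimensions differ is constructible and has no $k$-generic point. So (i) follows from Lemma \ref{lem-fib}. In particular $L_f=\Psi\SE^f$ is a connection of rank one on a dense $k$-open set.

Call $h\in\SO(X)$ \emph{good} if it has irreducible general fiber, has finitely many critical points, is surjective, and is non-constant on every irreducible $k$-hypersurface. For any $f$, the function $f-g$ is good for a very general linear form $g$. The first two conditions follow from Bertini's theorems. The third holds because $\SO(X)^*/\CC^*$ is countable. The fourth holds because the $k$-hypersurfaces are countable in number and have positive dimension.

We claim that if $h=f-g$ is good, then generically
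\begin{equation}\label{eq-pencil}
L_f\otimes L_g^{-1}\simeq\SE^{p(h)}\quad\text{for a polynomial }p.
\end{equation}
Represent the left side by a closed rational form $\omega$. By Lemma \ref{lem-res} it is generically trivial on a very general fiber of $h$, and hence on the generic fiber. Thus $\omega-dr/r=b\,dh$ with $r,b\in\CC(X)$. Since $db\wedge dh=0$ and the general fiber of $h$ is irreducible, $b\in\CC(h)$. So our connection is generically the pull-back by $h$ of a meromorphic connection on $\CC$. Every fiber of $h$ has a point at which $h$ is a submersion and $L_f\otimes L_g^{-1}$ is non-singular. Hence the connection on $\CC$ extends without singularities, which proves \eqref{eq-pencil}.

Let $g$ be a good linear form and $g'$ a very general one. Apply \eqref{eq-pencil} to the pairs $(g,0)$, $(g',0)$ and $(g,g')$. We get
\[
p_1(g)-p_2(g')=p_3(g-g')+\text{const}.
\]
As $g$ and $g'$ are algebraically independent, the derivatives of $p_1,p_2,p_3$ are equal to one constant $c$. Thus $L_g\simeq\SE^{cg}$ for all good linear $g$, with the same $c$.

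For arbitrary $f$ and very general linear $g,g'$ we now have
\[
L_f\otimes\SE^{-cf}\simeq\SE^{p_4(f-g)}\simeq\SE^{p_5(f-g')}.
\]
Since $f-g$ and $f-g'$ are algebraically independent, $p_4$ is constant. Finally, a generic isomorphism of connections extends over any open set on which both are defined.
\end{proof}

\section{Main Theorems}

Let $\Phi:\Hol(X)\to\Hol(Y)$ be an equivalence and set $K_x=\Phi\delta_x$. These modules are simple, and
\begin{equation}\label{eq-orth}
\RHom_B(K_x,K_{x'})\simeq
\begin{cases}\CC&(x=x')\\0&(x\neq x'),\end{cases}
\qquad \RHom_B(\Phi\SO,K_x)\simeq\CC[-N].
\end{equation}
Let $X\subset\CC^m$ be defined over $k_0$. Choose $k$ so that $Y$, and the images under $\Phi$ of all modules defined over $k_0$, are defined over $k$. Set $G=\Aut(\CC/k)$. For $\sigma\in G$, Proposition \ref{prop-field} applies to $\Phi^{-1}\sigma\Phi$. We obtain a homomorphism $\rho:G\to\Aut(\CC/k_0)$ such that
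\begin{equation}\label{eq-rho}
\sigma K_x\simeq K_{\rho(\sigma)x}\qquad(x\in X).
\end{equation}
We let $G$ act on $X$ through $\rho$, and first show that each orbit is an algebraic family.

\begin{lemma}\label{lem-fam}
For each $G$-orbit in $X$ there exist a smooth affine $k$-variety $U$, a $G$-equivariant bijection $s\mapsto x(s)$ from its $k$-generic points to the orbit, a $B$-$\SD(U)$-bimodule $\SK$ and a $\SD(U)$-$B$-bimodule $\SK^\vee$ with the following properties. Both bimodules are simple, holonomic and defined over $k$. For $k$-generic $s$ and $P\in\Dh(Y)$ we have
\begin{equation}\label{eq-fam}
\SK\Lo_{\SD(U)}\delta_s\simeq K_{x(s)},\qquad
(\SK^\vee\Lo_BP)(s)\simeq\RHom_B(K_{x(s)},P)[N].
\end{equation}
Moreover $\SK^\vee\Lo_B\SK$ is, up to a shift, the direct image of a connection of rank one on the diagonal of $U\times U$.
\end{lemma}\begin{proof}
Let $x$ be in the orbit, and let $K_F$ be a model of $K_x$ over a finitely generated extension $F\subset\CC$ of $k$. Since $\Ext^1(K_F,K_F)=0$, every $k$-derivation of $F$ lifts to an operator on $K_F$ commuting with $B_k$. The lift is unique up to adding an element of $F$. Fix a basis $\varepsilon$ of the $F$-line $\Ext^N(\Phi\SO,K_F)$ and take the lifts which annihilate $\varepsilon$. By uniqueness they form an integrable connection on $K_F$, which induces one on $K_F^*$.

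Choose a smooth affine $k$-variety $U$ with function field $F$ and trivial canonical bundle. After shrinking $U$, a finite set of generators of $K_F$ spans an $\SO(U)\otimes B$-module $\SK$ which is stable under the connection. By generic flatness of an associated graded module, we may assume that $\SK$ has growth $O(j^{N+\dim U})$ over this ring. Each vector field raises the growth filtration by a bounded amount, so $\SK$ is holonomic. Only one of its composition factors survives over $F$, so it becomes simple after shrinking $U$. Construct $\SK^\vee$ from $K_F^*$ in the same way.

The fibers of $\SK$ and $\SK^\vee$ at the $k$-generic points are the conjugates of $K_x$ and $K_x^*$. With \eqref{eq-rho} and \eqref{eq-dual}, this gives an equivariant surjection $s\mapsto x(s)$ satisfying \eqref{eq-fam}. By \eqref{eq-orth}, a pair $(s,t)$ of $k$-generic points lies in the $k$-constructible set $R=|\SK^\vee\Lo_B\SK|$ exactly when $x(s)=x(t)$.

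We now choose $F$ so that $s\mapsto x(s)$ is injective. Let $V$ be the Zariski closure of the set of $k$-generic $t$ with $x(t)=x$. As $R$ is constructible, this set contains the very general points of every component of $V$. Hence $\sigma\in G$ fixes $x$ if and only if $\sigma V=V$. So the stabilizer of $x$ is $\Aut(\CC/F_0)$, where $F_0$ is the field of definition of $V$ over $k$.

At a very general point of a component of $V$, the fiber of $\SK$ is isomorphic to $K_x$. This isomorphism of finitely presented modules spreads out, so the same is true on a dense open subset of the component. That subset has a point over $\overline{F_0}$, and so $K_x$ has a model over $\overline{F_0}$. The pair formed by this model and a basis $\varepsilon$ has no automorphisms, and is isomorphic to all its conjugates over $F_0$. It therefore descends to $F_0$.

Repeat the construction with $F=F_0$. Then $s\mapsto x(s)$ is bijective. No component of the part of $R$ off the diagonal dominates both factors, so after shrinking $U$ this part is empty. The last assertion follows from Kashiwara's equivalence and \eqref{eq-orth}, after shrinking once more.
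\end{proof}

\begin{proposition}\label{prop-alg}
After enlarging $k$, there is $\iota\in\Aut(\CC)$ such that $\rho(\sigma)=\iota^{-1}\sigma\iota$ for all $\sigma\in G$.
\end{proposition}

\begin{proof}
Let $Z\subset X$ be an irreducible $k_0$-curve on which $z_1$ is not constant. Consider an orbit in $Z$, with its $U$ and $\SK$. For $P\in\Hol(U)$, Lemma \ref{lem-fam} gives
\[
x(s)\in|\Phi^{-1}(\SK\Lo_{\SD(U)}P)|\quad\Longleftrightarrow\quad s\in|P|.
\]
The set on the left is constructible, so it meets $Z$ in a finite or cofinite set. If $\dim U\geq2$, we contradict this by taking $P=\delta_V$ for a very general hyperplane section $V$ of $U$. Hence $\dim U\leq1$.

Suppose that two orbits in $Z$ are infinite, and let $\SK$ and $\SK'$ be their bimodules. By \eqref{eq-orth} we have $\SK'^\vee\Lo_B\SK=0$ after shrinking both parameter spaces. Then $|\Phi^{-1}(\SK\Lo_{\SD(U)}\SO_U)|$ contains the first orbit and misses the second, which is impossible. When $\dim U=0$ the module $K_x$ is defined over $k$, and this happens for only countably many $x$. Thus $Z$ consists of countably many fixed points and one orbit, which is parametrized by a curve.

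The map $z_1:Z\to\CC$ is equivariant, with finite fibers and cofinite image. Hence $\CC$, with $G$ acting through $\rho$, also consists of countably many fixed points and one orbit $O$. The stabilizer of $a\in O$ is that of a finite set of mutually algebraic points of $U$. So it is $\Aut(\CC/F_a)$ for a function field $F_a$ of one variable over $k$. We may therefore identify $O$ equivariantly with the set of $k$-generic points of a smooth projective $k$-curve $\Gamma$. For fixed points $a$ we set $F_a=k$.

Let $\gamma(a)=\lambda a+\mu$ be an affine transformation of $\CC$, and let $k_\gamma$ be the algebraic closure of $F_\lambda F_\mu$. Then $\gamma$ commutes with the action of $\Aut(\CC/k_\gamma)$. A $k_\gamma$-generic point of $\Gamma$ and its image have the same stabilizer in this group, so they generate the same field over $k_\gamma$. Hence on such points $\gamma$ is given by an automorphism of $\Gamma$. This embeds the affine group of $\CC$ into $\Aut(\Gamma_\CC)$.

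The affine group is solvable and has no abelian subgroup of finite index. So $\Gamma\simeq\PP^1$, and the image fixes a point. Choose a coordinate $t$ with its pole there. Translations form the commutator subgroup, so the translation by $\mu$ acts as $t\mapsto t+\iota(\mu)$ with $\iota$ additive. Scale $t$ so that $\iota(1)=1$. Conjugating by homotheties gives $\iota(\lambda\mu)=\iota(\lambda)\iota(\mu)$.

Fix $a\in O$. For all $\mu$ outside a countable set, $F_a$ and $F_\mu$ are algebraically independent over $k$, and then $t(a+\mu)=t(a)+\iota(\mu)$. After adding a constant to $t$, we thus have $t=\iota$ outside a countable set. The image of $\iota$ has countable complement, so $\iota$ is an automorphism. Enlarge $k$ so that $t$ is defined over it. Then $\iota\rho(\sigma)$ and $\sigma\iota$ agree outside a countable set, and being additive they are equal.
\end{proof}

Conjugation by $\iota$ gives a ring isomorphism $\SD(X)\simeq\SD(\iota X)$, and it carries rescalings to rescalings. To prove existence in Theorem \ref{th-A} we may therefore replace $X$ by $\iota X$. Then $X$ is defined over $k$ and $\rho(\sigma)=\sigma$.

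Apply Lemma \ref{lem-fam} to the orbit of the $k$-generic points of $X$. Comparing stabilizers, we may take $U$ open in $X$ and $x(s)=s$. From now on $U$ is shrunk only to affine $k$-open sets. By \eqref{eq-fam} the functor
\[
\Psi=\SK^\vee\Lo_B\Phi(\,\cdot\,)
\]
satisfies the hypotheses of Proposition \ref{prop-exp}. After shrinking, $\Psi\SO$ is a connection of rank one defined over $k$. There is no shift in Lemma \ref{lem-fam}, because both $\SK^\vee\Lo_B\SK$ and $\SD(U)$ have fiber $\CC[N]$ on the diagonal. Twisting first $\SK^\vee$ and then $\SK$ by connections of rank one, we arrange that
\begin{equation}\label{eq-norm}
\Psi\SO\simeq\SO_U,\qquad\SK^\vee\Lo_B\SK\simeq\SD(U).
\end{equation}
Let $c$ be the constant of Proposition \ref{prop-exp} (ii). Since $\Phi$ is essentially surjective, part (i) of that proposition shows that
\begin{equation}\label{eq-exact}
\SK^\vee\otimes_B(\,\cdot\,)\ \text{is exact on $\Hol(Y)$, up to shrinking $U$.}
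\end{equation}

\begin{proposition}\label{prop-bir}
\begin{enumerate}
\item[\rm(i)] There are compatible embeddings of $B$, $\SK$ and $\SK^\vee$ into $Q$ for which $Q$ is the skew field of $B$ and the pairing in \eqref{eq-norm} is the multiplication of $Q$.
\item[\rm(ii)] Over $\SD(U)$ the modules $\SK$ and $\SK^\vee$ are finitely generated, projective and dual to each other. In particular $\SK^\vee\otimes_B(\,\cdot\,)$ is left adjoint to $\SK\otimes_{\SD(U)}(\,\cdot\,)$.
\item[\rm(iii)] We have $c\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As both bimodules are simple, the pairing $\SK^\vee\times\SK\to\SD(U)$ is non-degenerate on both sides. So $\SK$ is torsion free over $\SD(U)$. Its rank is finite, because $\SK$ has growth $O(j^{2N})$ while $\SD(U)$ has growth at least a positive multiple of $j^{2N}$. Hence finitely many elements of $\SK^\vee$ embed $\SK$ into a free $\SD(U)$-module of finite rank, and $\SK$ is finitely generated over $\SD(U)$.

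The $B$-torsion of $\SK$ is a subbimodule. If it were all of $\SK$, the Ore condition would give a non-zero element of $B$ annihilating a finite set of $\SD(U)$-generators, and hence $\SK$. This is impossible since $B$ is simple. So the non-zero elements of $B$ act injectively, hence bijectively, on the finite-dimensional $Q$-space $V=\SK\otimes_{\SD(U)}Q$. The same holds for $V^\vee=Q\otimes_{\SD(U)}\SK^\vee$.

Both spaces are thus modules over the skew field $Q'$ of $B$, and \eqref{eq-norm} gives $V^\vee\otimes_{Q'}V\simeq Q$. Counting left and right dimensions, we find that $V$ has dimension one over both $Q$ and $Q'$. A basis vector identifies $V$ and $Q'$ with $Q$. The pairing then embeds $\SK^\vee$ into $Q$.

(ii) We have $\SK^\vee\SK=\SD(U)$. By \eqref{eq-sub} applied to $B$, we also have $1\in\SK\SK^\vee$. An expression of $1$ as such a sum of products provides dual bases.

(iii) Suppose that $c=0$, and let $f$ be non-constant. After shrinking $U$, adjunction embeds each of the non-isomorphic simple modules $\Phi\SO$ and $\Phi\SE^f$ into $\SK\otimes_{\SD(U)}\SO_U$. So their direct sum embeds. By \eqref{eq-exact} and \eqref{eq-norm} we get an injection $\SO_U^2\to\SO_U$, which is absurd.
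\end{proof}

As a $B$-$A$-bimodule, $\SK$ is holonomic and so has finite length. Any two of its non-zero subbimodules intersect in $Q$. Hence it has a smallest non-zero subbimodule $\SB$, which does not change when $U$ is shrunk. Similarly $\SK^\vee$ has a smallest non-zero $A$-$B$-subbimodule $\SB^\vee$. Both are defined over $k$. The next result is the key to extending the kernel across $X\setminus U$.

\begin{proposition}\label{prop-key}
For very general quadratic $g$ we have
\[
\SB\Lo_A\SE^{cg}\simeq\Phi\SE^g,\qquad
(\SE^{cg})^*\Lo_A\SB^\vee\simeq(\Phi\SE^g)^*.
\]
\end{proposition}

\begin{proof}
Up to a constant, write $cg=q+\langle z,w\rangle$. Here $q$ is defined over some $k_1\supset k$ and $w$ is $k_1$-generic. Shrink $U$ so that $\Psi\SE^g\simeq\SE^{cg}$ on $U$. Set
\[
S=\Phi\SE^g,\qquad P=\SK\otimes_A\SE^{cg}=\SK\otimes_{\SD(U)}\SE^{cg}|_U.
\]
Adjunction gives an injection $S\to P$. Up to shrinking $U$, the exact functor \eqref{eq-exact} turns it into an isomorphism, and so annihilates $P/S$. Thus $S$ is the only composition factor of $P$ which this functor does not annihilate, and it occurs once.

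The functor is defined over $k$ and $P$ is defined over $F=k_1(w)$. So $S\subset P$ is stable under $\Aut(\CC/F)$, and is defined over $F$. The operators $\nabla_j$ of Lemma \ref{lem-four} induce $B_F$-linear maps $S\to P/S$. These vanish, since $S$ is not a composition factor of $P/S$.

By Lemma \ref{lem-four} (ii), we have $S=\SC_1\otimes_A\SE^{cg}$ for a non-zero $B$-$A$-subbimodule $\SC_1\subset\SK$. As $\SC_1$ contains $\SB$, the module $S$ contains $\SB\Lo_A\SE^{cg}$. The latter is non-zero by the same lemma, and $S$ is simple. This proves the first isomorphism.

For $P'\in\Hol(Y)$, Proposition \ref{prop-bir} (ii) and \eqref{eq-dual} give
\[
\RHom_{\SD(U)}(\SK^\vee\Lo_BP',\SD(U))\simeq\RHom_B(P',\SK)\simeq P'^*\Lo_B\SK[-N].
\]
Hence, up to shrinking $U$, the functor $(\,\cdot\,)\otimes_B\SK$ is exact on holonomic right modules and sends $(\Phi\SE^g)^*$ to $(\SE^{cg})^*$. Its right adjoint is $(\,\cdot\,)\otimes_{\SD(U)}\SK^\vee$. The preceding argument with left and right exchanged gives the second isomorphism.
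\end{proof}

\begin{proof}[Proof of the existence in Theorem \ref{th-A}]
By Proposition \ref{prop-key} and \eqref{eq-dual}, for very general quadratic $f$ we have
\begin{equation}\label{eq-star}
\RHom_A(\SE^{cf},\SB^\vee\Lo_BP)\simeq\RHom_B(\Phi\SE^f,P)
\qquad(P\in\Dh(Y)).
\end{equation}

We first show that $\SC=\SB^\vee\Lo_B\SB$ is isomorphic to $A$. For a very general pair $(f,g)$ of quadratic polynomials, consider the functor
\[
T(\SC')=\RHom_A(\SE^{cf},\SC'\Lo_A\SE^{cg})[N].
\]
By Lemmas \ref{lem-four} and \ref{lem-gauss}, it sends each of finitely many given non-zero holonomic $A$-bimodules to a non-zero vector space in degree $0$. By \eqref{eq-star} and Proposition \ref{prop-key},
\[
T(\SC)\simeq\RHom_B(\Phi\SE^f,\Phi\SE^g)[N].
\]
This has the same graded dimension as $\RHom_A(\SE^{f-g},\SO)[N]$. By Lemma \ref{lem-gauss}, so does $T(A)=\RHom_A(\SE^{c(f-g)},\SO)[N]$. It follows that $\SC$ lies in degree $0$ and $\dim T(\SC)=\dim T(A)$.

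Now $\SC$ surjects onto $\SB^\vee\SB\subset Q$, which contains $A$ by \eqref{eq-sub}. The equality of dimensions forces both the kernel and $\SB^\vee\SB/A$ to vanish. Therefore
\begin{equation}\label{eq-one}
\SB^\vee\Lo_B\SB\simeq\SB^\vee\SB=A.
\end{equation}

Next set $B'=\SB\SB^\vee$. By \eqref{eq-sub} it contains $B$, and in particular $1$. So $\SB$ is projective over $A$, and $B'\simeq\SB\Lo_A\SB^\vee$ is a holonomic bimodule. By \eqref{eq-one}, multiplication gives $\SB^\vee\Lo_BB'\simeq\SB^\vee$. Hence $\SB^\vee\Lo_B(B'/B)=0$.

For $y\in Y$ take $P=(B'/B)\Lo_B\delta_y$ in \eqref{eq-star}. We find $\RHom_A(\SE^f,\Phi^{-1}P)=0$ for very general $f$, so $P=0$ by Lemma \ref{lem-gauss}. All fibers of $B'/B$ vanish, and thus $B'=B$. This proves that $\SB$ is invertible with inverse $\SB^\vee$.

It remains to see that the autoequivalence $\Theta=\SB^\vee\otimes_B\Phi(\,\cdot\,)$ is a rescaling. Since $\SK^\vee$ is simple, it equals $\SD(U)\otimes_A\SB^\vee$. So $(\Theta M)|_U\simeq\Psi M$. The simple module $\Theta\SE^f$ is generically isomorphic to $\SE^{cf}$, and hence is isomorphic to it. By Lemma \ref{lem-point}, for each $x$ we then have $\Theta\delta_x\simeq\delta_{x'}$ for some $x'$.

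Let $H$ be the component through $x$ of a very general hyperplane section through $x$. It is smooth at $x$ and is not defined over $k$. Let $M$ be the simple module with support $H$ which generically corresponds to $\SO_H$. The sets $|M|$ and $|\Theta M|$ have the same $k$-generic points, so the simple module $\Theta M$ has support $H$. From $x\in|M|$ we get $x'\in|\Theta M|\subset H$. As this holds for all such $H$, we conclude that $x'=x$.
\end{proof}

For the uniqueness and for Corollary \ref{cor-B} we need the following lemma.

\begin{lemma}\label{lem-geo}
\begin{enumerate}
\item[\rm(i)] Let $\SB$ be an invertible $B$-$A$-bimodule, with $\CC$ acting centrally, such that every $\SB\otimes_A\delta_x$ is supported at a point. Then $\SB\otimes_A(\,\cdot\,)$ is the tensor product with a connection of rank one, followed by the direct image under an isomorphism $X\simeq Y$.
\item[\rm(ii)] Let $\SB$ be an invertible $A$-bimodule, with $\CC$ not necessarily central, such that $\SB\otimes_A\delta_x\simeq\delta_x$ for all $x$. Then $\CC$ is central and $\SB\otimes_A(\,\cdot\,)$ is the tensor product with a connection of rank one.
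\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bimodule $\SB$ is simple because $A$ is. Being finitely generated over $A$, it has growth $O(j^{2N})$ and is holonomic. The set $|\SB|$ is the graph of an injection $X\to Y$. This map is also surjective, since each $\SB^{-1}\otimes_B\delta_y$ has a non-zero fiber. So the support $\Gamma$ of $\SB$ is birational over both $X$ and $Y$.

Choose $0\neq b\in\SB$ annihilated by the ideal of $\Gamma$. Let $f\in\SO(Y)$ correspond to $\varphi\in\CC(X)$. Then $f^jb=b\varphi^j$ in $\SB\otimes_AQ$. So $\sum_j\varphi^jA$ embeds into $\SB$ and is finitely generated. Hence the powers of $\varphi$ have a common denominator, and $\varphi\in\SO(X)$. By symmetry $\Gamma$ is the graph of an isomorphism. Thus $\SB$ is the direct image of a module on $\Gamma$. Its fibers are $\CC$ in degree $0$, and Lemma \ref{lem-fib} shows that it is a connection.

(ii) Let $\iota$ be the automorphism of the center $\CC$ induced by $\SB$. By (i), $x\mapsto\iota(x)$ is an isomorphism of complex varieties $X\to\iota X$. Looking at $z_1$, we see that the graph of $\iota$ is constructible. It contains infinitely many points of the diagonal, so $\iota$ is the identity. Now apply (i).
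\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem \ref{th-A}]
Two factorizations differ by an invertible $A$-bimodule which acts as a rescaling. By Lemma \ref{lem-geo} (ii) it is given by a connection of rank one. This connection is trivial because a rescaling fixes $\SO$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-B}]
An isomorphism of schemes induces one of the rings of differential operators, since $\CC$ is the largest subfield of $\SO(X)$. Conversely, take $\SB$ as in Theorem \ref{th-A}, and conjugate $X$ so that $\CC$ is central. The module $K=\SB\otimes_A\delta_x$ is simple and $\Ext^1_B(K,K)=0$.

For $u\in\SO(Y)^*$, tensor $K$ with the connection spanned by $1$ and $\log u$. This is a self-extension of $K$, so it splits. On a dense open subset of its support, $K$ is given by a connection $V$. The splitting yields an endomorphism $a$ of $V$ with $\nabla a=(du/u)\cdot\mathrm{id}$. Taking the trace, we see that $du/u$ is exact there. So $u$ is constant on the support. As the units separate the points of $Y$, the support is a point, and Lemma \ref{lem-geo} (i) applies.
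\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
We first show that conjugation by the Fourier transform preserves the rescalings of ratio $1$. The conjugate $\Theta'$ of $\Theta$ fixes every $\delta_x$, because $\delta_x^\wedge$ is an exponential. By Theorem \ref{th-A} and Lemma \ref{lem-geo} (ii), there are $c$ and $f_0$ such that $\Theta'\SE^f\simeq\SE^{cf+f_0}$ for all $f$. For a non-degenerate quadratic form $f$, the transform of $\SE^f$ is again an exponential, so $\Theta'$ fixes $\SE^f$. Hence $c=1$ and $f_0$ is constant.

It therefore suffices to prove the assertion for $M$. Conjugation by affine maps and by exponential twists clearly preserves the rescalings of ratio $1$ as well. These operations and the Fourier transform generate all linear symplectic transformations. So the same is true for partial Fourier transforms.

Since $\Theta$ preserves the graded dimensions of fibers, it preserves supports. Hence it commutes with local cohomology along a closed subset, which is the right adjoint of the inclusion of the complexes supported there. It therefore commutes with restriction to a smooth locally closed subvariety followed by direct image. For each dense open $\ell^\circ\subset\ell$ we get an autoequivalence $\theta$ of $\Hol(\ell^\circ)$ such that
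\[
\theta H^j(M|_{\ell^\circ})\simeq H^j((\Theta M)|_{\ell^\circ}).
\]
It preserves fibers, generic ranks and the Euler form $\chi=\sum(-1)^j\dim\Ext^j$.

We may assume that $\ell=\{z_2=1,\ z_3=\dots=z_N=0\}$. Let $p\in\ell\cup\{\infty\}$, and let $t$ be a coordinate on this projective line vanishing at $p$. Let $h$ be a Puiseux polynomial in $t^{-1}$ without constant term, with $d_h$ conjugates. The graph of the algebraic function $-h$ of $z_1$ is a curve $C$ in the $(z_1,z_2)$-plane.

Every rescaling fixes $\SO$ and commutes with restriction, so it fixes the simple module with support $C$ which is generically $\SO_C$. By the first part of the proof, $\Theta$ then fixes the partial Fourier transform of this module in $z_2$. The restriction of that transform to a small $\ell^\circ$ is the direct image $V_h$ of $\SE^h$ from $C$. So $\theta V_h\simeq V_h$.

Let $V$ be a connection on $\ell^\circ$ whose exponential factors $\varphi$ at $p$ have multiplicities $m_\varphi$. Write $\ord\geq0$ for the pole order at $p$. Since $V_h$ is regular away from $p$, Deligne's index formula gives
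\[
\chi(\SO,V)-\frac{1}{d_h}\chi(V_h,V)=\sum_\varphi m_\varphi\bigl(\ord(\varphi-h)-\ord\,\varphi\bigr).
\]
Replace $h$ by $h+t^{-\epsilon}$ for a small rational $\epsilon>0$, shrinking $\ell^\circ$ if necessary. The right side increases by exactly $\epsilon m_h$. The left side is invariant under $\theta$, and hence so is every $m_h$.
\end{proof}

\begin{example}
Let $N\geq2$, and let $\Phi$ be any autoequivalence of $\Hol(\CC^N)$ which agrees with the Fourier transform on the isomorphism classes of the $\delta_x$, of $\SO$ and of $\SE^{z_1}$. By Theorem \ref{th-A} and Lemma \ref{lem-geo} (ii), we have $\Phi\simeq(\Theta\,\cdot\,)^\wedge$ for a rescaling $\Theta$ of ratio $1$. By Theorem \ref{th-C}, the formulas of \cite{IT20} for the rank and for the exponential factors along lines hold for $\Phi M$ whenever $M$ is regular.
\end{example}

\begin{remark}\label{rem-resc}
The factor $\Theta$ cannot be omitted from Theorem \ref{th-A}. By \cite{DK16} and its algebraic version \cite{Ito23}, $\Hol(X)$ is anti-equivalent to a category of enhanced ind-sheaves whose local models are sums of objects $\mathbb{E}^{\mathrm{Re}f}$. A dilation of the auxiliary real variable by $c>0$ preserves this category and gives a rescaling of ratio $c$. Conjugating $X$ by field automorphisms and composing, one obtains every ratio in $\CC^*$. An automorphism of the coefficient field gives a rescaling of ratio $1$ which conjugates monodromy matrices. None of these facts was used above.
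\end{remark}

\begin{thebibliography}{99}

\bibitem{Bei87} A. Beilinson, On the derived category of perverse sheaves, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{BK05} A. Belov-Kanel and M. Kontsevich, Automorphisms of the Weyl algebra, Lett. Math. Phys. 74 (2005), 181--199.

\bibitem{BE04} S. Bloch and H. Esnault, Local Fourier transforms and rigidity for $\SD$-modules, Asian J. Math. 8 (2004), 587--605.

\bibitem{BT08} F. Bogomolov and Y. Tschinkel, Reconstruction of function fields, Geom. Funct. Anal. 18 (2008), 400--462.

\bibitem{BO01} A. Bondal and D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compositio Math. 125 (2001), 327--344.

\bibitem{Bry86} J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986), 3--134.

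\bibitem{DK16} A. D'Agnolo and M. Kashiwara, Riemann--Hilbert correspondence for holonomic D-modules, Publ. Math. IH\'ES 123 (2016), 69--197.

\bibitem{Dod15} C. Dodd, The $p$-cycle of holonomic D-modules and quantization of exact algebraic Lagrangians, arXiv:1510.05734.

\bibitem{Gab62} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{HTT08} R. Hotta, K. Takeuchi and T. Tanisaki, D-modules, perverse sheaves, and representation theory, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem{Ito23} Y. Ito, Note on algebraic irregular Riemann--Hilbert correspondence, Rend. Semin. Mat. Univ. Padova 149 (2023).

\bibitem{IT20} Y. Ito and K. Takeuchi, On irregularities of Fourier transforms of regular holonomic $\SD$-modules, Adv. Math. 366 (2020), 107093.

\bibitem{KLOS23} J. Koll\'ar, M. Lieblich, M. Olsson and W. Sawin, What determines an algebraic variety?, Ann. of Math. Stud. 216, Princeton Univ. Press, 2023.

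\bibitem{Mal91} B. Malgrange, \'Equations diff\'erentielles \`a coefficients polynomiaux, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem{MR01} J. C. McConnell and J. C. Robson, Noncommutative Noetherian rings, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{Mor58} K. Morita, Duality for modules and its applications to the theory of rings with minimum condition, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A 6 (1958), 83--142.

\bibitem{Orl97} D. Orlov, Equivalences of derived categories and K3 surfaces, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem{Poi01} B. Poizat, Stable groups, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

\end{thebibliography}

\end{document}
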